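# A short proof of the convergence of the extremal process of branching Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Arguin, Bovier and Kistler. The extremal process of branching Brownian motion converges to a randomly shifted Poisson cluster process, whose clusters are obtained by conditioning the maximum to exceed $\sqrt2\,t$. We assume neither Bramson's results nor the Lalley–Sellke theorem, and we use no travelling waves. The proof rests on one estimate, obtained by subtracting Duhamel's formula for the F-KPP equation from its mirror image.

## 1. Introduction

### The theorem

Consider branching Brownian motion (BBM) started from one particle at $0$. Particles move as standard Brownian motions. At rate $1$, each is replaced by $j\ge1$ particles with probability $p_j$, where
$$\sum_j jp_j=2,\qquad K:=\sum_j j(j-1)p_j<\infty .$$
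Let $x_k(t)$, $k\le n(t)$, be the positions at time $t$, and let $M_t$ be their maximum. Put
$$\lambda=\sqrt2,\qquad \ell_t=\frac{3}{2\lambda}\log t,\qquad m_t=\lambda t-\ell_t,\qquad y_k(t)=\lambda t-x_k(t),$$
$$\mathcal E_t=\sum_k\delta_{x_k(t)-m_t},\qquad \mathcal D_t=\sum_k\delta_{x_k(t)-M_t},\qquad Z_t=\sum_k y_k(t)e^{-\lambda y_k(t)} .$$

**Theorem.** *As $t\to\infty$, the following hold.*

**(i)** *$Z_t$ converges almost surely to a limit $Z\in(0,\infty)$. There is $C\in(0,\infty)$ such that, for every $x\in\mathbb R$,*
$$\mathbb P(M_t-m_t\le x)\to\mathbb E\exp(-CZe^{-\lambda x}).$$

**(ii)** *Conditionally on $\{M_t>\lambda t\}$, the pair $(M_t-\lambda t,\mathcal D_t)$ converges in law to a pair $(Y,\mathcal D)$. The variable $Y$ is exponential with rate $\lambda$ and is independent of the point process $\mathcal D$.*

**(iii)** *Given $Z$, let $(\xi_i)$ be a Poisson process with intensity $CZ\lambda e^{-\lambda x}\,dx$. Let $\mathcal D^{(i)}=\sum_j\delta_{\Delta^{(i)}_j}$ be i.i.d. copies of $\mathcal D$, independent of $Z$ and $(\xi_i)$. Then*
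$$\mathcal E_t\ \longrightarrow\ \mathcal E:=\sum_{i,j}\delta_{\xi_i+\Delta_j^{(i)}}\qquad\text{in law.}$$

Part (iii), with the cluster law from (ii), is the main theorem of Arguin, Bovier and Kistler [3], under the same hypotheses. Part (i) is due to Bramson [6] and Lalley and Sellke [14].

### Previous proofs

The proof in [3], also presented in the book [5], relies on two substantial results from Bramson's memoir [6]: convergence to the travelling wave, and a two-sided Brownian bridge approximation of F-KPP solutions. It also uses [14] and earlier tail bounds for the maximum. It identifies the clusters through an auxiliary Poisson system of BBMs, localised at distance of order $\sqrt t$.

Aïdékon, Berestycki, Brunet and Shi [2] independently proved convergence for binary branching, with a different description of the clusters, using path localisation and a spinal decomposition. The analogous results for branching random walks, due to Aïdékon [1] and Madaule [15], rest on estimates for walks constrained by barriers.

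Parts of the argument have since been simplified.

- Roberts [19] and Hamel, Nolen, Roquejoffre and Ryzhik [10] gave short proofs that the front is at $m_t+O(1)$.
- Building on [10], Nolen, Roquejoffre and Ryzhik [18] reproved convergence to the wave for step-like data. They construct sub- and supersolutions in self-similar variables and then match them to the wave.
- Maillard [16] and Subag and Zeitouni [20] characterised decorated Poisson processes abstractly. These characterisations apply once the convergence has been established.

The simplest complete routes I know thus prove convergence of the front first, and then add an analysis of the clusters.

### What is new

The new contribution is the proof of Proposition 1 below, a sharp tail estimate for F-KPP solutions. We keep the nonlinear term as a sink in the heat equation on the whole line, and reflect about the single point $-\ell_t$. On one side of this point the sink has a favourable sign. On the other side, the trivial bound $u\le1$ suffices. The resulting upper bound is off by only a logarithm, and inserting it back into the same identity gives the sharp asymptotics.

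The estimate holds both near $m_t$ and near $\lambda t$. It therefore gives the Laplace functional and the cluster law together. No curved barriers, second moment method, sub- or supersolutions, travelling waves or auxiliary point process are needed.

The outside inputs are textbook facts: McKean's equation [17], the many-to-one formula, martingale convergence, and the continuity theorem for Laplace functionals.

Several ideas are borrowed. The exponential tilt and the role of the first moment are familiar from [6, 10, 18]. Identity (10) below is the endpoint case of a relation of Berestycki, Brunet and Derrida [4]. Section 4 uses the conditioning argument of [14], applied to Laplace functionals as in [7, 3], and the truncated martingale of [11, 13]. Studying conditioned BBM through ratios of F-KPP solutions goes back to Chauvin and Rouault [8, 9] and is used in [3].

### Conventions

We regard point measures as Radon measures on $(-\infty,+\infty]$, with the vague topology. Convergence in this space implies vague convergence on $\mathbb R$. The test functions form the set $\Phi_c$ of continuous $\phi:\mathbb R\to[0,\infty)$ that vanish near $-\infty$ and have a finite limit at $+\infty$. We write $\langle\mu,\phi\rangle=\int\phi\,d\mu$.

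We use the continuity theorem in the following form [12, Chapter 4]. Let $\mu_t$ be point processes. Suppose that, for each $\phi\in\Phi_c$, we have $\mathbb Ee^{-\langle\mu_t,\phi\rangle}\to L(\phi)$, and $L(\varepsilon\phi)\to1$ as $\varepsilon\downarrow0$. Then $\mu_t$ converges in law to a point process with Laplace functional $L$.

## 2. The tail estimate

Let $\Phi\supset\Phi_c$ be the set of Borel functions $\phi:\mathbb R\to[0,\infty]$ that vanish near $-\infty$. For $\phi\in\Phi$, put
$$u(t,x)=u_\phi(t,x)=1-\mathbb E\exp\Big(-\sum_k\phi(x_k(t)-x)\Big).$$
For $\chi=\infty\cdot\mathbf 1_{(0,\infty)}$ this gives $u_\chi(t,x)=\mathbb P(M_t>x)$.

The letter $A$ denotes finite constants that depend only on $\phi$ and the offspring law, and may change from line to line. We set $c=\sqrt{2/\pi}$.

**Proposition 1.** *For each $\phi\in\Phi$ there is a finite constant $C(\phi)$ such that*
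$$\big|e^{\lambda x}u_\phi(t,m_t+x)-C(\phi)\,x\big|\le A\,(1+x^3t^{-1/3})\qquad(t\ge4,\ x\ge0).\tag{1}$$

### Duhamel's formula

Conditioning on the first branching shows that $u$ is a mild solution of McKean's equation [17]:
$$\partial_tu=\tfrac12\partial_x^2u+u-g(u),\qquad g(u)=\sum_jp_j(1-u)^j-1+2u .$$
We have $g(0)=g'(0)=0$, $g(1)=1$, and $0\le g''\le K$ on $[0,1]$. Hence $g$ is nondecreasing and $0\le g(u)\le\min(u,Ku^2)$. Set
$$v(t,y)=e^{\lambda y}u(t,\lambda t+y),\qquad S(t,y)=e^{\lambda y}g\big(u(t,\lambda t+y)\big).$$
Then $\partial_tv=\frac12\partial_y^2v-S$. With $h_\tau(x)=(2\pi\tau)^{-1/2}e^{-x^2/(2\tau)}$, Duhamel's formula reads
$$v(t,x)=\int_{s<t}h_{t-s}(x-y)\,\sigma(ds,dy),\tag{2}$$
where $\sigma$ is the initial mass minus the sink:
$$\sigma(ds,dy)=\delta_0(ds)\,v(0,y)\,dy-S(s,y)\,ds\,dy\qquad\text{on }[0,\infty)\times\mathbb R .$$
In particular,
$$0\le S(t,y)\le v(t,y)\le\min\big\{e^{\lambda y},\,(h_t*v(0,\cdot))(y)\big\}.\tag{3}$$
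The function $v(0,y)$ is at most $e^{\lambda y}$ and vanishes for large $y$. So all absolute moments of $v(t,\cdot)$ and $S(t,\cdot)$ are bounded on bounded time intervals.

### Reflection

Since $e^{\lambda\ell_t}=t^{3/2}$, the quantity to be estimated is
$$w(t,x):=e^{\lambda x}u(t,m_t+x)=t^{3/2}v(t,x-\ell_t).$$
Let $q_\tau(x,z)=h_\tau(x-z)-h_\tau(x+z)$. Subtracting (2) at $-x-\ell_t$ from (2) at $x-\ell_t$ gives
$$w(t,x)=w(t,-x)+t^{3/2}\int_{s<t}q_{t-s}(x,y+\ell_t)\,\sigma(ds,dy).\tag{4}$$
For $x\ge0$, the first term satisfies $0\le w(t,-x)\le e^{-\lambda x}\le1$.

We need two facts about the kernel. For $x\ge0$ and $z\in\mathbb R$,
$$q_\tau(x,z)=\theta\,c\,xz\,\tau^{-3/2}\quad\text{with}\quad e^{-(x^2+z^2)/(2\tau)}\le\theta\le1,\tag{5}$$
$$\int_0^\infty|q_\tau(x,z)|\,d\tau=2\min(x,|z|)\le2|z|.\tag{6}$$
For (5), write $q_\tau(x,z)=c\,\tau^{-1/2}e^{-(x^2+z^2)/(2\tau)}\sinh(xz/\tau)$ and use $1\le(\sinh a)/a\le e^{|a|}$. In particular, $q_\tau(x,z)$ has the sign of $z$. Formula (6) is the Green function of the half-line, and follows from $\int_0^\infty(h_\tau(0)-h_\tau(a))\,d\tau=|a|$.

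### Proof of Proposition 1

**Step 1: an upper bound that loses a logarithm.** Let $t\ge2$ and $x\ge0$, and write $z=y+\ell_t$ in (4). By (5), the initial mass contributes at most
$$cx\int|y+\ell_t|\,v(0,y)\,dy\le Ax\log t .$$
The part of the sink with $z\ge0$ makes a nonpositive contribution. For $z<0$, (3) gives $t^{3/2}S(s,y)\le e^{\lambda z}$ for every $s$. By (6), the sink over any time interval in $(0,t)$ therefore contributes at most
$$\int_{-\infty}^02|z|e^{\lambda z}\,dz=1.\tag{7}$$
Hence
$$w(t,x)\le A(1+x)\log t\qquad(t\ge2,\ x\ge0).\tag{8}$$

**Step 2: $\sigma$ is finite and has total mass zero.** The bounds on $g$ give
$$s^{3/2}S(s,z-\ell_s)=e^{\lambda z}g\big(e^{-\lambda z}w(s,z)\big)\le\min\big\{e^{\lambda z},\,Ke^{-\lambda z}w(s,z)^2\big\}.\tag{$*$}$$
By (8), and because $\lambda>1$, this is at most $A(\log s)^2e^{-|z|}$ for $s\ge2$ and $z\in\mathbb R$. So $\int(1+|y|)^3S(s,y)\,dy\le As^{-3/2}(\log s)^5$ for $s\ge2$. Using (3) for $s\le 2$, we obtain
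$$\int(1+|y|)^3S(s,y)\,dy\le A(1+s)^{-7/5}\qquad(s\ge0).\tag{9}$$
Thus $\int(1+|y|)^3\,d|\sigma|<\infty$. Integrating (2) in space gives, for $j=0,1$,
$$\int y^jv(t,y)\,dy=\int_{s<t}y^j\,d\sigma\ \longrightarrow\ \int y^j\,d\sigma .$$

For $j=0$ the limit is zero. Indeed, (8) and the bound $w(t,x)\le e^{\lambda x}$ show that the mass of $v(t,\cdot)$ on $(-\infty,t^{2/3}]$ is at most $At^{-3/2}t^{4/3}\log t$. By (3) and Chebyshev's inequality, its mass on $(t^{2/3},\infty)$ is at most $At^{-1/3}$. Therefore
$$\int d\sigma=0.\tag{10}$$
We define
$$C(\phi):=c\int y\,d\sigma=c\lim_{t\to\infty}\int y\,v(t,y)\,dy.\tag{11}$$

**Step 3: early times.** Let $t\ge4$ and $x\ge0$. Write (4) as
$$w(t,x)=w(t,-x)+I+J,$$
where $I$ comes from $0\le s\le t/2$ and $J$ from $t/2<s<t$. Again put $z=y+\ell_t$. For $s\le t/2$, (5) gives
$$\big|t^{3/2}q_{t-s}(x,z)-cxz\big|\le A\,x|z|\,\frac{s+x^2+z^2}{t}.$$
By (10) and (11), $c\int z\,d\sigma=C(\phi)$. Using (9) and $|z|\le A(1+|y|)\log t$, we find
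$$\begin{aligned}|I-C(\phi)x|&\le\frac{Ax}{t}\int_{s\le t/2}|z|(s+x^2+z^2)\,d|\sigma|+cx\int_{s>t/2}|z|\,d|\sigma|\\
&\le\frac{Ax}{t}\big(t^{3/5}\log t+x^2\log t+(\log t)^3\big)+Ax\,t^{-2/5}\log t\\
&\le A(1+x^3t^{-1/3}).\end{aligned}$$

**Step 4: late times.** By (7), $J\le1$. Together with Step 3, and with (8) for $2\le t\le4$, this removes the logarithm from the upper bound:
$$w(t,x)\le A(1+x^3)\qquad(t\ge2,\ x\ge0).$$
Inserting this into $(*)$ gives $s^{3/2}S(s,z-\ell_s)\le Ae^{-|z|}$ for $s\ge2$.

For $t/2<s<t$ we have $0\le\ell_t-\ell_s\le\ell_2$, so also $t^{3/2}S(s,z-\ell_t)\le Ae^{-|z|}$. By (6),
$$|J|\le A\int_{\mathbb R}2|z|e^{-|z|}\,dz\le A .$$
This proves (1). ∎

Taking $x=\ell_t+b$ in (1) gives, for every fixed $b\in\mathbb R$,
$$\frac{t^{3/2}}{\ell_t}\,u_\phi(t,\lambda t+b)\ \longrightarrow\ C(\phi)e^{-\lambda b}.\tag{12}$$
In particular, $C(\phi)$ is nonnegative and nondecreasing in $\phi$.

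## 3. The constant $C(\phi)$

**Lemma 2.**

(a) *$C(\phi(\cdot-b))=e^{-\lambda b}C(\phi)$ for $\phi\in\Phi$ and $b\in\mathbb R$.*

(b) *If $\phi\in\Phi_c$, then $C(\varepsilon\phi)\to0$ as $\varepsilon\downarrow0$.*

(c) *$C:=C(\chi)$ is strictly positive.*

*Proof.* (a) Use $u_{\phi(\cdot-b)}(t,x)=u_\phi(t,x+b)$ and (12).

(b) As $\varepsilon\downarrow0$, the function $u_{\varepsilon\phi}$ decreases to $0$ pointwise. Since $g$ is continuous and nondecreasing, so do the corresponding $v(0,\cdot)$ and $S$. Apply dominated convergence to $c\int y\,d\sigma$, dominating by the case $\varepsilon=1$.

(c) Take $\phi=\chi$ and let $R(t)=\int_0^\infty y\,v(t,y)\,dy$. By (8) and $w(t,x)\le e^{\lambda x}$,
$$\int_{-\infty}^0|y|\,v(t,y)\,dy=t^{-3/2}\int_{-\infty}^{\ell_t}(\ell_t-x)\,w(t,x)\,dx\le At^{-3/2}(\log t)^4 .$$
So $C=c\lim_{t\to\infty}R(t)$, by (11).

Integrate (2) against $x_+=\max(x,0)$, using $\int x_+h_\tau(x-y)\,dx=y_++\frac12\int_0^\tau h_r(y)\,dr$. This gives
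$$R(t)=\int_{s<t}y_+\,d\sigma+\frac12\int_0^tv(r,0)\,dr .$$
Hence $R$ is locally absolutely continuous. For $y\ge0$ we have $S(t,y)\le K\,u(t,\lambda t)\,v(t,y)$, because $u_\chi(t,\cdot)$ is nonincreasing. Therefore, for almost every $t$,
$$R'(t)\ge-\int_0^\infty y\,S(t,y)\,dy\ge-K\,u(t,\lambda t)\,R(t).$$
By (8), $u(t,\lambda t)=t^{-3/2}w(t,\ell_t)\le At^{-3/2}(\log t)^2$, which is integrable on $[2,\infty)$. Also $R(2)>0$, since $\mathbb P(M_2>x)>0$ for all $x$. Thus
$$C\ge c\,R(2)\exp\Big(-K\int_2^\infty u(t,\lambda t)\,dt\Big)>0 .\qquad∎$$

## 4. The Laplace functional, and part (i)

Let $W_t=\sum_ke^{-\lambda y_k(t)}$, and let $(\mathcal F_t)$ be the filtration of the BBM.

**Lemma 3.** *Almost surely, $W_t\to0$, $\min_ky_k(t)\to\infty$, and $Z_t$ converges to a limit $Z\in[0,\infty)$.*

*Proof.* For a particle $k$ alive at time $t$, write $(y_k(s))_{s\le t}$ for its ancestral path. The many-to-one formula and Girsanov's theorem give, for $F\ge0$ and a standard Brownian motion $B$,
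$$\mathbb E\sum_ke^{-\lambda y_k(t)}F\big((y_k(s))_{s\le t}\big)=\mathbb E\,F\big((B_s)_{s\le t}\big).$$
By this and the branching property, $W_t$ is a nonnegative martingale. So is, for each integer $a\ge1$,
$$Z_t^a=\sum_k(a+y_k(t))\,e^{-\lambda y_k(t)}\,\mathbf 1\{y_k(s)>-a\text{ for all }s\le t\},$$
because $a+B$ stopped at $0$ is a martingale. All these martingales converge almost surely to finite limits.

Since $\sup_tW_t<\infty$, we have $\inf_{t,k}y_k(t)>-\infty$. So, for some random integer $a$, $Z_t=Z_t^a-aW_t$ for all $t$. Hence $Z_t$ has a finite limit $Z$.

By (12) with $\phi=\chi$, the quantity $\min_ky_k(t)=\lambda t-M_t$ tends to $\infty$ in probability. When it is positive, $W_t\le Z_t/\min_ky_k(t)$. So the almost sure limit of $W_t$ is $0$. This forces $\min_ky_k(t)\to\infty$ almost surely, and therefore $Z\ge0$. ∎

**Proposition 4.** *For every $\phi\in\Phi$,*
$$\mathbb E\,e^{-\langle\mathcal E_t,\phi\rangle}\ \longrightarrow\ \mathbb E\,e^{-C(\phi)Z}.\tag{13}$$

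*Proof.* For $r<t$, the branching property gives
$$\mathbb E\big[e^{-\langle\mathcal E_t,\phi\rangle}\mid\mathcal F_r\big]=\prod_{k\le n(r)}(1-U_k),\qquad U_k=u_\phi\big(t-r,\,m_t-x_k(r)\big).$$
For fixed $r$, we have $m_t-x_k(r)=m_{t-r}+y_k(r)+o(1)$ as $t\to\infty$. Almost surely, all the $y_k(r)$ are positive once $r$ is large. For such $r$, (1) gives
$$\limsup_{t\to\infty}\big|U_k-C(\phi)\,y_k(r)e^{-\lambda y_k(r)}\big|\le Ae^{-\lambda y_k(r)} .$$
These errors sum to $AW_r$. By Lemma 3, letting first $t\to\infty$ and then $r\to\infty$, we get $\sum_kU_k\to C(\phi)Z$ and $\max_kU_k\to0$. Consequently,
$$\lim_{r\to\infty}\limsup_{t\to\infty}\Big|\prod_k(1-U_k)-e^{-C(\phi)Z}\Big|=0\quad\text{almost surely.}$$
Bounded convergence gives (13). ∎

**Proof of (i).** Apply (13) to $\chi(\cdot-x)$. By Lemma 2(a) and (c), this gives the stated limit of $\mathbb P(M_t-m_t\le x)$, with $C\in(0,\infty)$.

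It remains to show that $\rho:=\mathbb P(Z=0)$ vanishes. Branching at time $1$ and using $W_t\to0$, we get
$$Z=\sum_{k\le n(1)}e^{-\lambda y_k(1)}Z^{(k)},$$
where, given $\mathcal F_1$, the $Z^{(k)}$ are independent copies of $Z$. So $\rho=\mathbb E\rho^{n(1)}$. Since $n(1)\ge1$ and $\mathbb P(n(1)\ge2)>0$, it follows that $\rho\in\{0,1\}$.

If $\rho=1$, then $\mathbb P(M_t>m_t+x)\to0$ for every $x$. This contradicts (1) with $\phi=\chi$ as soon as $Cx>A$. ∎

## 5. The clusters: parts (ii) and (iii)

For $b\in\mathbb R$, let
$$\mathbb P_t^b=\mathbb P(\,\cdot\mid M_t>\lambda t+b),\qquad\mathcal G_t^b=\sum_k\delta_{x_k(t)-\lambda t-b}.$$

**Proof of (ii).** Note that $e^{-\langle\mathcal G_t^b,\chi\rangle}=\mathbf 1\{M_t\le\lambda t+b\}$. For $\phi\in\Phi_c$, (12) therefore gives
$$\mathbb E_t^b\,e^{-\langle\mathcal G_t^b,\phi\rangle}=\frac{u_{\phi+\chi}-u_\phi}{u_\chi}(t,\lambda t+b)\ \longrightarrow\ L(\phi):=\frac{C(\phi+\chi)-C(\phi)}{C}.$$
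By monotonicity of $C(\cdot)$ and Lemma 2(b),
$$1\ge L(\varepsilon\phi)\ge1-C(\varepsilon\phi)/C\to1\qquad(\varepsilon\downarrow0).$$
So, under $\mathbb P_t^b$, the process $\mathcal G_t^b$ converges in law to a point process $\mathcal G$ *whose law does not depend on $b$*. Also, by (12),
$$\mathbb P_t^b(\max\mathcal G_t^b>y)\to e^{-\lambda y}\qquad(y\ge0).\tag{14}$$

If point measures converge vaguely on $(-\infty,\infty]$, then their atoms converge above any level that is not an atom of the limit. Hence $\mu\mapsto\max\mu\in[-\infty,\infty]$ is continuous, where the zero measure has maximum $-\infty$. Likewise, recentring $\mu$ at its maximum is continuous wherever that maximum is finite.

By (14), $Y:=\max\mathcal G$ is therefore exponential with rate $\lambda$, and in particular finite. Let $\mathcal D$ be $\mathcal G$ shifted by $-Y$. The continuous mapping theorem shows that, for every $b$,
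$$(M_t-\lambda t-b,\ \mathcal D_t)\ \text{ under }\mathbb P_t^b\ \text{ converges in law to }\ (Y,\mathcal D).\tag{15}$$

Let $F$ be bounded and continuous, and let $y\ge0$. Using (15) with $b=0$ and with $b=y$, we obtain
$$\begin{aligned}\mathbb E[F(\mathcal D);\,Y>y]&=\lim_{t\to\infty}\mathbb E_t^0[F(\mathcal D_t);\,M_t>\lambda t+y]\\
&=\lim_{t\to\infty}\mathbb P_t^0(M_t>\lambda t+y)\ \mathbb E_t^y[F(\mathcal D_t)]\\
&=e^{-\lambda y}\,\mathbb E F(\mathcal D).\end{aligned}$$
So $Y$ and $\mathcal D$ are independent. ∎

**Proof of (iii).** Let $\phi\in\Phi_c$, and choose $b$ so that $\phi$ vanishes on $(-\infty,b]$. The sum $\sum_k\phi(x_k(t)-\lambda t)$ is zero unless $M_t>\lambda t+b$. Hence
$$u_\phi(t,\lambda t)=u_\chi(t,\lambda t+b)\ \mathbb E_t^b\big[1-e^{-\langle\mathcal G_t^b,\,\phi(b+\cdot)\rangle}\big].$$
Multiply by $t^{3/2}/\ell_t$ and let $t\to\infty$. By (12) and the proof of (ii),
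$$\begin{aligned}C(\phi)&=Ce^{-\lambda b}\,\mathbb E\big[1-e^{-\langle\mathcal D,\,\phi(b+Y+\cdot)\rangle}\big]\\
&=C\int_{\mathbb R}\mathbb E\big[1-e^{-\langle\mathcal D,\,\phi(x+\cdot)\rangle}\big]\,\lambda e^{-\lambda x}\,dx .\end{aligned}$$
We extended the integral from $(b,\infty)$ to $\mathbb R$. This is allowed because $\mathcal D$ is carried by $(-\infty,0]$, so the integrand vanishes for $x\le b$.

The exponential formula for the marked Poisson process $(\xi_i,\mathcal D^{(i)})$, applied conditionally on $Z$, now gives
$$\mathbb E\,e^{-\langle\mathcal E,\phi\rangle}=\mathbb E\,e^{-C(\phi)Z}.$$
Replacing $\phi$ by $\varepsilon\phi$ and using Lemma 2(b) shows that $\langle\mathcal E,\phi\rangle<\infty$ almost surely. So $\mathcal E$ is locally finite. By (13), the Laplace functional of $\mathcal E_t$ converges to that of $\mathcal E$. Hence $\mathcal E_t\to\mathcal E$ in law. ∎
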